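\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{$\theta$--instantons in SU(2) Higgs theory\\ beyond the leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate higher terms in the low energy expansion of the exponent which
suppresses topology changing transitions in SU(2)--Higgs theory. The term of
order $E^2$ is found in closed form as a function of the initial multiplicity.
In the limit of few initial particles we obtain the complete term of order
$E^{8/3}$, including the constant left undetermined by earlier work. For
periodic instantons we find a term of order $E^{7/3}$, and an $E^2$
coefficient which differs from the published one.
\end{abstract}

\section{Introduction and Summary}

Electroweak processes which change the topological number of the gauge field
violate baryon and lepton numbers~\cite{tH}. Their rate is negligible in
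vacuum, but grows exponentially with collision energy while this energy is
low~\cite{RE}. A semiclassical description is available when the energy $E$
and the number $N$ of initial particles are of order $1/g^2$~\cite{RST}. Then
$$
\sigma(E,N)\propto\exp\left\{-\frac{16\pi^2}{g^2}F(\epsilon,\nu)\right\},\qquad
\epsilon=\frac{g^2E}{4\sqrt6\,\pi^2m}\;,\qquad \nu=\frac{g^2N}{16\pi^2}\;,
$$
where $m$ is the $W$ mass, and $F$ is determined by a complex classical
solution, the $\theta$--instanton. The limit $F_0(\epsilon)$ of this function
at $\nu\to0$ is believed to be the exponent for two-particle
collisions~\cite{TM}. Numerical results are given in Ref.~\cite{num}.

Bezrukov and Levkov~\cite{BL} found $F$ at order $\epsilon^{4/3}$ as a function
of multiplicity. To our knowledge, the next order has been calculated only in a
scalar model~\cite{KT}. More is known at the two ends of the range of $\nu$.
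For two-particle collisions, the $\epsilon^{4/3}$ term~\cite{LO} and the
$\epsilon^2$ term~\cite{KR,NLO} are established. At order $\epsilon^{8/3}$,
following Ref.~\cite{DP}, Silvestrov~\cite{Sil} found the part proportional to
the squared Higgs mass $m_H^2$, and Balitsky and Sch\"afer~\cite{BS} found the
coefficient of $\ln\epsilon$. The remaining constant, whose separate pieces
depend on the definition of the instanton size, was left open (see also
Ref.~\cite{KM}). For periodic instantons~\cite{KRT}, the $\epsilon^2$ term was
stated without derivation in Ref.~\cite{Bon}.

In Section 3 we obtain the $\epsilon^2$ term for the whole family of
$\theta$--instantons. Let
\begin{equation}\label{sig}
\sigma_k(t,\theta)=\sum_{n=-\infty}^{+\infty}\frac{e^{-\theta|n|}}{(n+t)^k}\;,
\end{equation}
and let $t\in(0,1)$ and $\theta$ solve the leading order equations
\begin{equation}\label{LO}
\sigma_5=0\;,\qquad
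-\sigma_4^{-2/3}\,\partial_\theta\sigma_4=x\equiv\frac{8\nu}{3\epsilon^{4/3}}\;.
\end{equation}
Then at fixed $\theta>0$,
\begin{equation}\label{main1}
F=1-\frac98\,\sigma_4^{1/3}\epsilon^{4/3}-\nu\theta
+\frac3{16}\left(2\sigma_2+\frac{\sigma_3^2}{\sigma_4}\right)\epsilon^2
+O(\epsilon^{8/3})\;.
\end{equation}
The first three terms are the result of Ref.~\cite{BL}. For the periodic
instanton, $\theta=0$, there is an additional non-analytic term,
\begin{equation}\label{main2}
F=1-\frac32b^4+b^6+\left(\frac{m_H}{m}-2\right)b^7+O(b^8)\;,\qquad
b^3=\frac{\sqrt6\,\pi}{4}\,\epsilon\;.
\end{equation}
The $b^7$ term is absent in Ref.~\cite{Bon}, where the coefficient of $b^6$ is
$4/3$. We give two checks of our value.

In Section 4 we go one order further in the limit $x\to0$ and find
\begin{multline}\label{main3}
F_0=1-\frac98\epsilon^{4/3}+\frac9{16}\epsilon^2\\
+\epsilon^{8/3}\left[-\frac38\ln\frac1\epsilon
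+\frac{9m_H^2}{32m^2}\ln\frac{4m^2}{3e^{2\gamma}m_H^2\epsilon}+c\right]
+O(\epsilon^{10/3})\;,
\end{multline}
where $\gamma$ is Euler's constant and
\begin{equation}\label{c}
c=\frac{27\ln3-45\ln2+54\gamma-60}{64}\approx-0.474\;.
\end{equation}
The constant $c$ is new. According to Ref.~\cite{BS}, $\epsilon^{8/3}$ is the
last order at which the two-particle exponent is known to be given by the
action of an instanton--anti-instanton pair. Equation~\eqref{main3} completes
that part of the series.

As in the works cited, we construct a perturbative asymptotic expansion and
estimate the remainders by power counting. The symbol $O$ allows for powers of
logarithms, $m_H/m$ is fixed, and the limit $x\to0$ is taken order by order.
We do not calculate the $\epsilon^{8/3}$ term at finite $\theta$.

\section{$T/\theta$ boundary value problem with small cores}

We use the unitary gauge and denote by $h$ the modulus of the Higgs field
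divided by its vacuum value. In units of $16\pi^2/g^2$, the Euclidean action is
\begin{equation}\label{act}
s=\int\frac{d^4x}{16\pi^2}\left[\frac14(F^a_{\mu\nu})^2
+\frac{m^2}{2}h^2(A^a_\mu)^2+2m^2(\partial h)^2
+\frac{m^2m_H^2}{2}(h^2-1)^2\right].
\end{equation}
It is convenient to join the time contour of Refs.~\cite{RST,BL} to its complex
conjugate. The final real-time parts then cancel. What remains is the Euclidean
segment $|\tau|\le T/2$, with a real-time ray running from each of its ends to
the infinite past. The free waves at the ends of the two rays coincide after
their positive and negative frequency parts are multiplied by $e^{\pm\theta}$.
The action~\eqref{act} along this contour is stationary on the
$\theta$--instanton, and the prescription of Ref.~\cite{RST} reads
\begin{equation}\label{F}
F=\mathop{\rm ext}_{T,\theta}\left[s-\frac{\sqrt6}{4}\,\epsilon\,mT-\nu\theta\right].
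\end{equation}
The Green function of a free field of mass $M$ with these boundary conditions
is $G_M/4\pi^2$, where
\begin{equation}\label{G}
G_M(\boldsymbol x,\tau)=\sum_ne^{-\theta|n|}
\Delta_M\Big(\sqrt{\boldsymbol x^2+(\tau+nT)^2}\Big)\;,\qquad
\Delta_M(r)=\frac{MK_1(Mr)}{r}\;.
\end{equation}
Indeed, for a mode of frequency $\omega$ the sum is geometric and gives the
occupation number $1/(e^{\omega T+\theta}-1)$.

At low energy the Euclidean segment contains an instanton of size $\rho_1$ and
an anti-instanton of size $\rho_2$, a distance $R$ apart on the time axis.
Spherical symmetry fixes their orientations. We define the size and position of
a core as the radius and center of the ball which contains topological charge
$\pm1/2$ with vanishing first moment. We first impose these constraints
(cf.\ Ref.~\cite{con}) and then extremize over $\rho_1,\rho_2,R$. At the
extremum $\rho_1=\rho_2=\rho$ and~\cite{BL}
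$$
\rho^2/R^2\sim m^2R^2\sim\delta\equiv\epsilon^{2/3}\;.
$$
Hence a term $\rho_1^{2i}\rho_2^{2j}m^{2k}$ in $s$ is of order $\delta^{i+j+k}$.

A small instanton in a smooth background adds to the action the local
vertex~\cite{tH,CDG,BS}
\begin{equation}\label{V}
\frac12+\rho^2\left[\frac18\bar\eta^a_{\mu\nu}F^a_{\mu\nu}+\frac{m^2}{4}h^2\right]+O(\rho^4)\;.
\end{equation}
For an anti-instanton, $\bar\eta$ is replaced by $\eta$. Since the action is
stationary, the part of $s$ linear in $\rho_2^2$ is this vertex evaluated on
the solution with $\rho_2=0$, to all orders in $\rho_1$. Our calculation rests
on the following observation: \emph{through order $\delta^4$, every term except
$\rho_1^4\rho_2^4$ is at most linear in $\rho_1^2$ or in $\rho_2^2$.}

All backgrounds we need have the form
$A^a_\mu=-\bar\eta^a_{\mu\nu}\partial_\nu\psi$ with spherically symmetric
$\psi$. On the time axis $A^a_i=\delta^a_i\psi'$, where $\psi'=\partial_\tau\psi$,
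and contraction of the 't~Hooft symbols gives
\begin{equation}\label{eF}
\frac18\eta^a_{\mu\nu}F^a_{\mu\nu}=-\psi''+\frac14\partial^2\psi+\frac34\psi'^2\;,\qquad
\frac18\bar\eta^a_{\mu\nu}F^a_{\mu\nu}=\frac34\left(\partial^2\psi+\psi'^2\right).
\end{equation}

\section{$\theta$--instanton at order $E^2$}

We begin with the terms of order $\rho^4$. The linear field produced by the
vertex~\eqref{V} is $\psi=\rho_1^2G_m$, $h=1-\rho_1^2G_{m_H}/2$. Inserting it
into the vertices, we obtain
\begin{equation}\label{quad}
\rho_1^2\rho_2^2\sum_ne^{-\theta|n|}U_{IA}(|R+nT|)
+\frac{\rho_1^4+\rho_2^4}{2}\sum_{n\ne0}e^{-\theta|n|}U_{II}(|n|T)\;.
\end{equation}
The omitted $n=0$ term belongs to the action of an isolated instanton and is of
order $m^4\rho^4$. With the notation $\Lambda(z)=\ln(4e^{-2\gamma}/z^2)$,
eq.~\eqref{eF} gives
\begin{align}
U_{IA}(l)&=-\frac{3m^3K_3(ml)}{4l}-\frac{m^2}{4}\Delta_{m_H}(l)\nonumber\\
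&=-\frac6{l^4}+\frac{m^2}{2l^2}-\frac{3m^4}{32}
+\frac{m^2m_H^2}{16}\left[\Lambda(m_Hl)+1\right]+O(m^6l^2)\;,\label{UIA}\\
U_{II}(l)&=\frac{m^2}{4}\left[3\Delta_m(l)-\Delta_{m_H}(l)\right]
=\frac{m^2}{2l^2}+O(m^4)\;.\label{UII}
\end{align}

In the terms of order $\rho^6$ the masses may be neglected, as we check below.
At $\rho_2=0$ the massless boundary value problem is solved exactly by the
self-dual 't~Hooft field~\cite{JNR}
\begin{equation}\label{tH}
\psi=\ln\Pi\;,\qquad \Pi=1+\lambda^2G_0\;.
\end{equation}
The field equations hold because $\partial^2\Pi=0$. The boundary conditions hold
because they do for $G_0$, while the nonlinear terms in $\ln\Pi$ decay faster
than free waves. At $\theta=0$ this is the Harrington--Shepard
solution~\cite{HS}. The action density is a total derivative, and the only
contribution, $1/2$, comes from the one pole of $\Pi$ on the contour. So there
is no term $\rho_1^6$.

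Let us introduce the sums
$$
S_k=\sum_n\frac{e^{-\theta|n|}}{(R+nT)^k}=\frac{\sigma_k(R/T,\theta)}{T^k}\;,\qquad
Q=\sum_{n\ne0}\frac{e^{-\theta|n|}}{(nT)^2}\;.
$$
At a small distance $r$ from the pole,
$\Pi=1+\lambda^2Q+\lambda^2/r^2+O(\lambda^2r^2/T^4)$. Therefore
\begin{equation}\label{lam}
\lambda^2=\rho_1^2+Q\rho_1^4+O(\rho_1^6)\;.
\end{equation}
At the position of the anti-instanton, $\Pi=1+\lambda^2S_2$,
$\Pi'=-2\lambda^2S_3$ and $\Pi''=6\lambda^2S_4$. By eq.~\eqref{eF}, its vertex
contributes
\begin{equation}\label{cub}
\rho_2^2\left[-\frac{\Pi''}{\Pi}+\frac32\frac{\Pi'^2}{\Pi^2}\right]
=-6\rho_1^2\rho_2^2S_4+6\rho_1^4\rho_2^2\left[(S_2-Q)S_4+S_3^2\right]+O(\rho^8)\;.
\end{equation}
The term $\rho_1^2\rho_2^4$ follows by symmetry.

The contour is infinite, so the neglect of masses has to be justified. Replace
$G_0$ by $G_m$ in eq.~\eqref{tH}. The resulting field obeys the massive boundary
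conditions, and its anti-self-dual strength is proportional to
$\partial^2\Pi/\Pi=m^2\lambda^2G_m/\Pi$. At second order it therefore violates
the field equation only by $m^2$ times a product of two linear fields. The
effect on the action is $m^2$ times an integral of three linear fields. Each of
these decreases along the light cone at least as $1/|\boldsymbol x|$, so the
integral is at most logarithmic in $m$. The correction is
$O(m^2\rho^6/T^4)=O(\delta^4)$.

Collecting eqs.~\eqref{V}, \eqref{quad} and~\eqref{cub}, we have
\begin{multline}\label{s3}
s=1+\frac{m^2\rho^2}{2}-6\rho^4S_4+\frac{m^2\rho^4}{2}(S_2+Q)\\
+12\rho^6\left[(S_2-Q)S_4+S_3^2\right]+O(\delta^4)\;.
\end{multline}
The first correction to an extremal value is the perturbation evaluated at the
unperturbed extremum. Setting $\rho^2=m^2/(24S_4)$, we see that $Q$ cancels:
\begin{equation}\label{sT}
s=1+\frac{(mT)^4}{96\,\sigma_4}
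+\frac{(mT)^6\,(2\sigma_2\sigma_4+\sigma_3^2)}{1152\,\sigma_4^3}+O(\delta^4)\;.
\end{equation}
At leading order, extremization of~\eqref{F} over $T$ gives
$mT=\sqrt6\,(\sigma_4\epsilon)^{1/3}$, and extremization over $t=R/T$ and
$\theta$ gives eqs.~\eqref{LO}. Substituting these values into
eqs.~\eqref{sT} and~\eqref{F}, we arrive at eq.~\eqref{main1}.

We add four remarks.

(i) Equations~\eqref{LO} have a unique, non-degenerate solution. Each term of
$\sigma_4$ is strictly convex in $t$ and log-convex in $(t,\theta)$. Hence
$\min_t\sigma_4$ is a decreasing log-convex function of $\theta$, and its cube
root has a positive second derivative. So $x$ decreases monotonically from
$14\zeta(3)(3/\pi^4)^{2/3}$ at $\theta=0$ to zero at $\theta=\infty$. The
$\epsilon^2$ coefficient is positive throughout this range. This is the sign of
the deviation of the numerical data from the leading order curve in
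Ref.~\cite{BL}.

(ii) At small $x$, put $a=e^{-\theta/5}$ and $1-t=az$. The equation
$\sigma_5=0$ is analytic near $(a,z)=(0,1)$, where its $z$--derivative does not
vanish. Thus $z$, $\sigma_2$, $\sigma_3$, $\sigma_4$ and $x$ are analytic in
$a$. Up to $O(a^5)$ only $n=0,-1$ contribute, and
$$
t=\frac1{1+a}\;,\qquad x=a(1+a)^{2/3}\;,\qquad
2\sigma_2+\frac{\sigma_3^2}{\sigma_4}=(1+a)^3(3-4a+3a^2)\;.
$$
The $\epsilon^2$ term is therefore a convergent series in $x$,
$$
\frac{3\epsilon^2}{16}\left[3+5x-\frac{10}3x^2+5x^3+O(x^4)\right],
$$
whose first term is the known two-particle value~\cite{KR,NLO}. The only
singularity of $F$ at $\nu=0$ is $5\nu\ln\nu$, which comes from $-\nu\theta$.
Its coefficient does not depend on energy. The regularity of the period
$T\propto\partial F/\partial E$ at $N=0$, found at leading order in
Ref.~\cite{BL}, thus persists at the next order.

(iii) At $\theta=0$ the sums~\eqref{quad} cannot be expanded term by term beyond
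order $m^2$. Poisson summation gives
$$
G_M=\frac{\pi}{T|\boldsymbol x|}\sum_{\omega\in2\pi\mathbb Z/T}
\exp\left\{i\omega\tau-|\boldsymbol x|\sqrt{\omega^2+M^2}\right\}.
$$
Only the static mode has a part odd in $M$. On the axis this part is $-\pi M/T$,
independently of $\tau$. It cancels in the cubic term~\eqref{cub}, where $S_2$
and $Q$ enter through their difference. Using
$U_{IA}=-\Delta_m''+m^2(\Delta_m-\Delta_{m_H})/4$ and eq.~\eqref{UII}, we find
that it adds $\pi m^2\rho^4(m_H/2-m)/T$ to eq.~\eqref{quad}. Here $t=1/2$,
$\sigma_2=\pi^2$, $\sigma_3=0$ and $\sigma_4=\pi^4/3$. With $\beta=mT/2\pi$ we
have $m^2\rho^2=2\beta^4$ at leading order, so
$$
s=1+\frac12\beta^4+\beta^6+\left(\frac{m_H}{m}-2\right)\beta^7+O(\beta^8)\;.
$$
Extremization of $F=s-2b^3\beta$ yields eq.~\eqref{main2}.

(iv) Reference~\cite{Bon} gives $\frac43\beta^6$ and refers for the derivation
to an article in preparation, so we cannot locate the source of the difference.
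One would get $4/3$ by reversing the sign of $Q$ in eq.~\eqref{cub}. Let us
therefore check both $Q$ terms of eq.~\eqref{s3} at $\theta=0$.

First, two instantons at positions $l\ne l'$ relative to the anti-instanton
contribute to the coefficient of $\rho_1^4\rho_2^2$ in eq.~\eqref{cub} the amount
$$
\frac6{l^2l'^4}+\frac6{l^4l'^2}+\frac{12}{l^3l'^3}
-\frac{6\,(l^{-4}+l'^{-4})}{(l-l')^2}=-\frac{12}{l^2\,l'^2\,(l-l')^2}\;.
$$
This is the form which conformal invariance requires of a three-body
interaction. No other coefficient of the $Q$ term produces it. Second,
$h=\Pi^{-1/2}$ solves the Higgs equation with $m_H=0$ in the
background~\eqref{tH}. Its action is a surface term equal to $m^2\lambda^2/4$.
By eq.~\eqref{lam}, this reproduces the $U_{II}$ term of eq.~\eqref{quad},
which was obtained independently from $W$ and Higgs exchange.

\section{Small $N$ limit at order $E^{8/3}$}

Let us first show that through order $\delta^4$ the limit $x\to0$ is given by an
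isolated pair,
\begin{equation}\label{F0}
F_0=\mathop{\rm ext}_{\rho,R}\left[s_{IA}(\rho,R)-\frac{\sqrt6}{4}\,\epsilon\,mR\right],
\end{equation}
where $s_{IA}$ is the constrained action in infinite Euclidean space. This is
also the expression for the two-particle exponent used in Ref.~\cite{BS}.

Expand $s$ in powers of $e^{-\theta}$. The zeroth term corresponds to Feynman
boundary conditions and equals $s_{IA}$. The other terms are singular in
$d=T-R$. By remark (ii), $d/R\simeq e^{-\theta/5}\simeq x$, so a term
$e^{-k\theta}/d^j$ is $O(x)$ whenever $j<5k$. To our order the action contains
at most $\rho^8$. Hence $j\le8$ on dimensional grounds, and all terms with
$k\ge2$ drop out.

The term with $k=1$ describes one initial particle. Its singular part has the
form $e^{-\theta}\int d^3p\,\omega^{-1}e^{-\omega d}|{\cal A}(p)|^2$, where
${\cal A}$ is the amplitude for absorption by the instanton in the presence of
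the anti-instanton. If ${\cal A}=O(p)$ at large $p$, then $j\le4$. To relative
order $\delta^2$ there are three kinds of contributions to ${\cal A}$.
\begin{itemize}
\item In the terms linear in $\rho_1^2$, the vertex~\eqref{V}, which has one
derivative, acts on a wave propagating in a smooth background. At large $p$ the
background supplies only an eikonal factor, so these terms are $O(p)$.
\item The terms independent of $\rho_2$ are fixed by O(4) symmetry. They are
proportional to $\bar\eta^a_{\mu\nu}p_\nu$ for a $W$ boson and are constant for
a Higgs boson.
\item The remaining term, $\rho_1^4\rho_2^2$, is massless. Apart from further
eikonal factors, it is the order $\rho_1^4$ amplitude for the instanton to
absorb the hard wave $p$ and a soft wave $p'$ of the anti-instanton field. The
instanton is invariant under one SU(2) factor of SO(4), so the dotted spinors of
the two momenta enter only through a power $[pp']^J$. Let $n,n'$ be the degrees
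in the undotted spinors. The soft wave has the helicity which couples to
$\bar\eta F$, so $n'-J=2$, while $n-J=\pm2$. Dimension requires
$(n+n')/2+J=2$. The solutions are $(n,J)=(2,0)$ and $(-1,1)$. The degree in $p$,
which is $(n+J)/2$, is at most one.
\end{itemize}
Thus all terms of~\eqref{F} which contain $d$ or $\theta$ are $O(x)$, together
with their derivatives in $\ln d$ and $\theta$. Equation~\eqref{F0} follows.

The $\delta^4$ part of $s_{IA}$ consists of the $m^4$ terms of eq.~\eqref{UIA}
and three further pieces. Each of these reduces to a one-dimensional problem.
For O(4)--symmetric fields, $A^a_\mu=2\bar\eta^a_{\mu\nu}x_\nu f(r)/r^2$,
eq.~\eqref{act} becomes
\begin{multline}\label{O4}
s=\frac34\int\frac{dr}{r}\left[\dot f^2+4f^2(1-f)^2\right]\\
+\frac{m^2}{4}\int r\,dr\left[\dot h^2+3f^2h^2+\frac{m_H^2r^2}{4}(h^2-1)^2\right],
\end{multline}
where the dot denotes $r\,d/dr$. The topological charge within radius $r$ is
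$1-3f^2+2f^3$, so our constraint is $f(\rho)=1/2$.

\emph{The terms $m^2\rho^6/R^4$.} We need the field of one constrained
instanton, which we find by matched expansions as in Ref.~\cite{con}. At
$r\gg\rho$ it is the linear field
\begin{equation}\label{out}
f=\tfrac12m^2\rho^2K_2(mr)\;,\qquad h=1-\tfrac12\rho^2\Delta_{m_H}(r)\;.
\end{equation}
At $r\ll1/m$, put $y=r^2/\rho^2$. The massless solution is $f_0=1/(1+y)$,
$h_0^2=y/(1+y)$, and its dilatation mode is $z=y/(1+y)^2$. We substitute
$f=f_0+m^2\rho^2zw(y)$ into the field equation
$\ddot f=4f(1-f)(1-2f)+m^2r^2fh^2$, valid at $y\ne1$, and obtain
$$
\frac{d}{dy}\left(z^2\dot w\right)=\frac{z^2}{2}\;,\qquad w(1)=0\;.
$$
Let $Z=\int_0^yz^2dy=y^3/[3(1+y)^3]$. Regularity at the origin gives
$z^2\dot w=Z/2$ for $y<1$. For $y>1$ one has $z^2\dot w=(Z-1/3)/2$, because the
growing mode $f\propto r^2$ appears in eq.~\eqref{out} only at order $m^4$. Hence
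\begin{equation}\label{w}
\frac{dw}{dy}=\frac{1+y}{12}\quad(y<1)\;,\qquad
\frac{dw}{dy}=-\frac1{12}\left(3+\frac6y+\frac4{y^2}+\frac1{y^3}\right)\quad(y>1)\;.
\end{equation}
At large $y$ this gives $w=-y/4-\frac12\ln y-\frac18+O(1/y)$, so that
$$
f=f_0+m^2\rho^2\left[-\frac14+\frac{3-4\ln y}{8y}+O(y^{-2})\right].
$$
By eqs.~\eqref{V} and~\eqref{eF}, the interaction of an anti-instanton with this
field is
$$
\rho_2^2\left[\frac{3}{2R^2}\left(\dot f-2f(1-f)\right)
+\frac{m^2}{4}(h^2-1)\right]_{r=R}.
$$
The coefficient of $m^2\rho_1^4\rho_2^2/R^4$ is $3\ln y-21/4$ in the first term
and $1/4$ in the second. Adding the symmetric contribution, we obtain
\begin{equation}\label{p1}
\frac{m^2\rho^6}{R^4}\left(6\ln\frac{R^2}{\rho^2}-10\right).
\end{equation}

\emph{The action $s_I$ of one instanton.} By stationarity, the mass derivatives
of $s_I$ act only on the explicit masses in eq.~\eqref{O4}. We split the
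integrals at a radius $r_0$ with $\rho\ll r_0\ll1/m$, and put
$Y=r_0^2/\rho^2$. At $r>r_0$ we use eq.~\eqref{out} and the identity
$\int_\xi^\infty\xi K_n^2\,d\xi=\frac12\xi^2(K_{n-1}K_{n+1}-K_n^2)$. This gives
\begin{align*}
\frac{\partial s_I}{\partial m_H^2}&=\frac{m^2}{16}\int r^3dr\,(h^2-1)^2\\
&=\frac{m^2\rho^4}{32}\Big[(\ln Y-1)+(\Lambda(m_Hr_0)-1)\Big]
=\frac{m^2\rho^4}{32}\left[\Lambda(m_H\rho)-2\right].
\end{align*}
Now set $m_H=0$. The second integral in eq.~\eqref{O4} is itself stationary with
respect to $h$, so to our accuracy
\begin{align*}
\frac{\partial s_I}{\partial m^2}-\frac{\rho^2}{4}
&=\frac34\int r\,dr\,h_0^2\,(f^2-f_0^2)\\
&=\frac34m^2\rho^4\left[I-\frac14\Lambda(mr_0)-\frac18\right],\qquad
I=\int_0^Yz^2w\,dy\;.
\end{align*}
We integrate $I$ by parts, using the primitive $Z$ at $y<1$ and $Z-1/3$ at
$y>1$. The boundary term at $Y$ is $1/4$, and eq.~\eqref{w} gives
\begin{align*}
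I&=\frac14-\frac1{36}\int_0^1\frac{y^3dy}{(1+y)^2}
-\frac1{36}\int_1^Y\!dy\left[\frac6y+\frac4{y^2}+\frac1{y^3}+\frac3{1+y}-\frac1{(1+y)^2}\right]\\
&=\frac14-\frac{3\ln2-2}{36}-\frac{9\ln Y+4-3\ln2}{36}=\frac7{36}-\frac14\ln Y\;.
\end{align*}
The radius $r_0$ cancels. Integrating over $m^2$ and $m_H^2$, we find
\begin{equation}\label{p2}
s_I=\frac12+\frac{m^2\rho^2}{4}
-m^4\rho^4\left[\frac3{32}\Lambda(m\rho)+\frac1{48}\right]
+\frac{m^2m_H^2\rho^4}{32}\left[\Lambda(m_H\rho)-1\right].
\end{equation}

\emph{The pure gauge terms.} These include $\rho_1^4\rho_2^4$. Following
Refs.~\cite{Yung,KR}, we use a conformal map to make the two cores concentric.
The ratio $e^L$ of their radii is then given by
\begin{equation}\label{L}
2\cosh L=\frac{R^2+\rho_1^2+\rho_2^2}{\rho_1\rho_2}\;.
\end{equation}
The valley configurations of those papers cannot be used here, since the
constraint must be the same as in eqs.~\eqref{p1} and~\eqref{p2}.

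We may, however, impose our constraint in the concentric frame. Across a core,
the map differs from a similarity (composed with an inversion for the outer
core) by $O(\rho/R)$. The collective coordinates defined in the two frames agree
for an exact instanton, and the field in a core deviates from an exact instanton
by $O(\delta^2)$. So the sizes and positions defined in the two frames differ by
$O(\delta^{5/2}\rho)$, and the action changes at most by $O(\delta^{9/2})$.
Since only even powers of $\rho/R$ occur, the change is $O(\delta^5)$.

We thus need the extremum of the first integral in eq.~\eqref{O4}, with $f=1/2$
at two points separated by $L$ in $\ln r$. The two exterior parts contribute
$1/4$ each. Between the points, $\dot f^2=4f^2(1-f)^2-4q^2$ with a constant $q$,
and the Hamilton--Jacobi equation gives $ds/dL=3q^2$. In terms of $v=f(1-f)$,
$$
L=\int_q^{1/4}\frac{dv}{\sqrt{(1-4v)(v^2-q^2)}}=\frac{2{\bf K}(k)}{\sqrt{1+4q}}\;,\qquad
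k'^2=1-k^2=\frac{8q}{1+4q}\;.
$$
The elliptic integral has the expansion
${\bf K}=\ell+\frac14k'^2(\ell-1)+\frac9{64}k'^4(\ell-\frac76)+\dots$, where
$\ell=\ln(4/k')$. Therefore $L=(1+3q^2)\ln(2/q)-5q^2+\dots$, and
$$
q^2=4e^{-2L}+32(3L-5)e^{-4L}+\dots\;,\qquad
s=1-6e^{-2L}-(72L-102)e^{-4L}+\dots
$$
For equal sizes and $\kappa=\rho^2/R^2$, eq.~\eqref{L} gives
$e^{-2L}=\kappa^2-4\kappa^3+14\kappa^4+\dots$, so that
\begin{equation}\label{p3}
s_{IA}\big|_{m=0}=1-6\kappa^2+24\kappa^3+(72\ln\kappa+18)\,\kappa^4+O(\kappa^5)\;.
\end{equation}

It remains to add the pieces and extremize. With $\chi=m^2R^2/24$,
eqs.~\eqref{UIA}, \eqref{p1}, \eqref{p2} and~\eqref{p3} give
\begin{align*}
s_{IA}&=1+12\chi\kappa-6\kappa^2+24\kappa^3+12\chi\kappa^2+s_4+O(\delta^5)\;,\\
s_4&=\kappa^4\,(72\ln\kappa+18)-\chi\kappa^3\,(144\ln\kappa+240)\\
&\quad-\chi^2\kappa^2\left[108\,\Lambda(m\rho)+78
-36\,\frac{m_H^2}{m^2}\Big(\Lambda(m_H\rho)+\Lambda(m_HR)\Big)\right].
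\end{align*}
The extremum over $\kappa$ lies at $\kappa=\chi+8\chi^2+\dots$, where
$$
s_{IA}=1+6\chi^2+36\chi^3+384\chi^4+s_4\;.
$$
The energy term in eq.~\eqref{F0} equals $-24u^{3/2}\chi^{1/2}$, with
$u=\epsilon^{2/3}/4$. The extremum over $\chi$ lies at $\chi=u-6u^2+\dots$, and
this shift contributes $-324u^4$. Hence
$$
F_0=1-18u^2+36u^3+60u^4+s_4\big|_{\kappa=\chi=u}+O(u^5)\;.
$$
In $s_4$ we substitute $m^2\rho^2=24u^2$ and $m^2\rho R=3\epsilon$. The complete
coefficient of $u^4$ is then
$$
144\ln u+108\ln6+216\gamma-240
+72\,\frac{m_H^2}{m^2}\ln\frac{4m^2}{3e^{2\gamma}m_H^2\epsilon}\;.
$$
Since $u^4=\epsilon^{8/3}/256$, this gives eqs.~\eqref{main3} and~\eqref{c}.

We conclude with three remarks.

(i) The total coefficient of $\epsilon^{8/3}\ln(1/\epsilon)$ is
$-\frac3{32}(4-3m_H^2/m^2)$, in agreement with Ref.~\cite{BS}. This tests the
logarithms in all three pieces at once. The $m_H^2$ term, including the argument
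of its logarithm, coincides with that of Ref.~\cite{Sil}. (The final formula of
Ref.~\cite{Sil} has no $m_H$--independent logarithm; on this point we confirm
Ref.~\cite{BS}.)

(ii) The constant $c$ must not depend on the constraint. To test this, replace
$f(\rho)=1/2$ by the condition $f=f_0$ at an arbitrary point $y=y_c$. The
junction in eq.~\eqref{w} and in the integral $I$ then moves to $y_c$, and
$L(q)$ changes by $-q^2\int_1^{y_c}dy/(2yz^2)$. Let $B=(1+y_c)^4/y_c^3$. In units
of $u^4$, the $y_c$--derivatives of the contributions of eqs.~\eqref{p1},
\eqref{p2} and~\eqref{p3} to $F_0$ are, respectively,
$$
-24B+24(1+y_c)\;,\qquad 12B-24(1+y_c)\;,\qquad 12B\;.
$$
Their sum vanishes identically.

(iii) The new constant is not small compared with the logarithm. At $m_H=m$ the
coefficient of $\ln(1/\epsilon)$ is only $-3/32$, so $|c|$ exceeds the
logarithmic term for all $e^{-5}<\epsilon<1$.

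\begin{thebibliography}{99}

\bibitem{tH} G.~'t~Hooft, Phys. Rev. {\bf D14}, 3432 (1976).

\bibitem{RE} A.~Ringwald, Nucl. Phys. {\bf B330}, 1 (1990);
O.~Espinosa, Nucl. Phys. {\bf B343}, 310 (1990).

\bibitem{RST} V.~A. Rubakov, D.~T. Son and P.~G. Tinyakov,
Phys. Lett. {\bf B287}, 342 (1992).

\bibitem{TM} P.~G. Tinyakov, Phys. Lett. {\bf B284}, 410 (1992);
A.~H. Mueller, Nucl. Phys. {\bf B401}, 93 (1993).

\bibitem{num} F.~Bezrukov, D.~Levkov, C.~Rebbi, V.~Rubakov and P.~Tinyakov,
hep-ph/0305300.

\bibitem{BL} F.~Bezrukov and D.~Levkov, hep-th/0303136.

\bibitem{KT} Yu.~A. Kubyshin and P.~G. Tinyakov, hep-ph/9812321.

\bibitem{LO} S.~Y. Khlebnikov, V.~A. Rubakov and P.~G. Tinyakov,
Nucl. Phys. {\bf B350}, 441 (1991);
V.~I. Zakharov, Nucl. Phys. {\bf B371}, 637 (1992);
M.~Porrati, Nucl. Phys. {\bf B347}, 371 (1990).

\bibitem{KR} V.~V. Khoze and A.~Ringwald, Nucl. Phys. {\bf B355}, 351 (1991).

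\bibitem{NLO} A.~H. Mueller, Nucl. Phys. {\bf B364}, 109 (1991);
for further references see M.~P. Mattis, Phys. Rept. {\bf 214}, 159 (1992).

\bibitem{DP} D.~Diakonov and M.~Polyakov, Nucl. Phys. {\bf B389}, 109 (1993).

\bibitem{Sil} P.~G. Silvestrov, hep-ph/9212215.

\bibitem{BS} I.~Balitsky and A.~Sch\"afer, hep-ph/9304261.

\bibitem{KM} V.~V. Khoze and D.~L. Milne, arXiv:2011.07167.

\bibitem{KRT} S.~Y. Khlebnikov, V.~A. Rubakov and P.~G. Tinyakov,
Nucl. Phys. {\bf B367}, 334 (1991).

\bibitem{Bon} G.~F. Bonini, S.~Habib, E.~Mottola, C.~Rebbi, R.~Singleton and
P.~G. Tinyakov, hep-ph/9905243, eq.~(16).

\bibitem{con} I.~Affleck, Nucl. Phys. {\bf B191}, 429 (1981);
M.~Nielsen and N.~K. Nielsen, hep-th/9912006;
T.~Aoki, M.~Ibe and S.~Shirai, arXiv:2604.02987.

\bibitem{CDG} C.~G. Callan, R.~F. Dashen and D.~J. Gross,
Phys. Rev. {\bf D17}, 2717 (1978).

\bibitem{JNR} R.~Jackiw, C.~Nohl and C.~Rebbi, Phys. Rev. {\bf D15}, 1642 (1977).

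\bibitem{HS} B.~J. Harrington and H.~K. Shepard, Phys. Rev. {\bf D17}, 2122 (1978);
for the size of its core see D.~J. Gross, R.~D. Pisarski and L.~G. Yaffe,
Rev. Mod. Phys. {\bf 53}, 43 (1981).

\bibitem{Yung} A.~V. Yung, Nucl. Phys. {\bf B297}, 47 (1988).

\end{thebibliography}

\end{document}
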